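\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{2m}}
\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{Large blow-up sets for the prescribed $Q$-curvature equation
via the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m\ge2$ and let $\vp\le0$, $\vp\not\equiv0$, satisfy $\D^m\vp=0$ in a domain
$\Omega\subset\rn$. For any bounded sequence $(V_k)\subset L^\infty(\Omega)$,
Hyder, Iula and Martinazzi constructed solutions of
$$(-\D)^mu_k=V_ke^{2mu_k}\quad\text{in }\Omega,\qquad \int_\Omega e^{2mu_k}\,dx\to0,$$
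which tend to $+\infty$ at the zeros of $\vp$, boundary zeros included, and to
$-\infty$ in the rest of $\Omega$. We give a short proof of their theorem, based on
H\"older's inequality and the contraction principle. We also show that for $m=1$
the theorem holds precisely on the domains that omit at least two points.
\end{abstract}

\section{Introduction and main results}

On a domain $\Omega\subset\rn$, that is, a connected open set, consider the equation
\begin{equation}\label{eq}
(-\D)^mu_k=V_ke^{2mu_k}\quad\text{in }\Omega,
\end{equation}
understood in the sense of distributions. It says that the metric $e^{2u_k}|dx|^2$,
whose volume is $\int_\Omega e^{2mu_k}dx$, has $Q$-curvature $V_k$. For $m=1$,
H.~Br\'ezis and F.~Merle \cite{BM} proved that bounds on curvature and volume confine
interior blow-up to a finite set, along a subsequence. In higher dimension a second
mechanism appears. It was found by Adimurthi, Robert and Struwe \cite{ARS} for $m=2$
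and studied by Martinazzi \cite{Mar} for general $m$. To describe it, given a finite
set $S_1\subset\Omega$, write
$$\mathcal K(\Omega,S_1):=\{\vp\in C^\infty(\Omega\setminus S_1):\
\D^m\vp=0,\ \vp\le0,\ \vp\not\equiv0\},$$
and let $S_\vp\subset\Omega\setminus S_1$ be the zero set of
$\vp\in\mathcal K(\Omega,S_1)$.

\begin{thmx}[\cite{ARS,Mar}]\label{thmA}
Let $m\ge2$ and let $(u_k)$ solve \eqref{eq} with bounded volumes, where $(V_k)$
converges locally uniformly to a positive continuous function. Then a subsequence
either converges in $C^{2m-1}_\loc(\Omega)$, or satisfies $u_k/\beta_k\to\vp$ locally
uniformly in $\Omega\setminus(S_1\cup S_\vp)$, for some finite set $S_1$, some
$\vp\in\mathcal K(\Omega,S_1)$ and some $\beta_k\to\infty$.
\end{thmx}

Hyder, Iula and Martinazzi \cite{HIM} showed that every
$\vp\in\mathcal K(\Omega,\emptyset)$ occurs in this way, and that one can make the
solutions blow up on all of
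$$S_\vp^*:=S_\vp\cup\Big\{x\in\partial\Omega:\lim_{\Omega\ni y\to x}\vp(y)=0\Big\}.$$
Later, radial examples with both $S_1$ and $S_\vp$ non-empty were built in \cite{HM2},
and a fractional analogue on smoothly bounded domains of $\R^3$ was obtained in
\cite{DGHM}. Our purpose is to give a simpler proof of the main theorem of \cite{HIM},
which we state as follows.

\begin{thm}[cf.\ {\cite[Theorem 1]{HIM}}]\label{main}
Let $m\ge1$ and let $\Omega\subset\rn$ be a domain. If $m=1$, assume that
$\R^2\setminus\Omega$ has at least two points. Given
$\vp\in\mathcal K(\Omega,\emptyset)$ and any sequence $(V_k)\subset L^\infty(\Omega)$,
equation \eqref{eq} has solutions
$u_k\in C^{2m-1}(\Omega)\cap C^0(\Omega\cup S_\vp^*)$ such that, as $k\to\infty$,
\begin{itemize}
\item[(i)] $\int_\Omega e^{2mu_k}\,dx\to0$;
\item[(ii)] $u_k/c_k\to\vp$ locally uniformly in $\Omega$ for some $c_k\to\infty$,
and hence $u_k\to-\infty$ locally uniformly in $\Omega\setminus S_\vp$;
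\item[(iii)] $u_k\to+\infty$ uniformly on bounded subsets of $S_\vp^*$.
\end{itemize}
\end{thm}

In \cite{HIM} the result is announced for $m\ge2$ in the abstract, and stated for
$m\ge1$ with no condition on the domain. The condition that we impose for $m=1$ removes
only domains on which that statement is false.

\begin{prop}\label{false}
Let $m=1$ and let $\Omega$ be $\R^2$ or $\R^2$ minus a point. If $V_k\equiv0$, then every
solution of \eqref{eq} has infinite volume. In particular the conclusion of
Theorem~\ref{main} fails for $\vp\equiv-1\in\mathcal K(\Omega,\emptyset)$.
\end{prop}

For $\Omega=\R^2$ and $V_k\equiv1$ the failure can also be read off the classification of
Chen and Li \cite{CL}, by which every solution of finite volume has volume $4\pi$.

We take from \cite{HIM} the form of the solutions,
$$u_k=h+k+c_k\vp+v_k,\qquad h(x)=-|x|^2\ \text{ if }m\ge2,$$
and the idea of making the equation for $v_k$ small by choosing $c_k$ large. The
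difference lies in how $v_k$ is found, which is where most of the work in \cite{HIM} is
done. There, following \cite{WY,HM1}, the correction is split into a multiple $\alpha$ of
a smoothed logarithm and a function $v$ vanishing at infinity. This forces $\alpha$ to
solve a nonlinear equation depending on $v$. One must then select a root, prove that it
is continuous in $v$, and combine McOwen's isomorphism theorem for weighted Sobolev
spaces \cite{McO} with a compact embedding in order to apply Schauder's theorem.

Theorem~\ref{main}, however, asks nothing of $v_k$ at infinity except through the
volume. We therefore let $v_k$ grow like a small multiple of $\log|x|$. Then $e^{2mv_k}$
grows at most like a small power of $|x|$, which the decay of $e^{2mh}$ absorbs, and a
single estimate shows that the integral equation for $v_k$ is a contraction. The
parameter $\alpha$, the weighted Sobolev theory and the compactness argument all
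disappear, and bounded domains need no separate treatment.

Contractions in weighted supremum norms are of course classical. Norms allowing growth at
infinity were used for the $Q$-curvature equation by Hyder \cite{Hyd}, in a
Schauder-type argument for radial solutions. We do not consider the other results of
\cite{HIM}, in which the total curvature is prescribed.

Throughout, $\vp$ is extended by $0$ to $S_\vp^*$, which makes it continuous on
$\Omega\cup S_\vp^*$. No result quoted so far is used in the proofs. We rely on the
following standard facts.
\begin{itemize}
\item[(F1)] The function $\Gamma(x):=\frac1\gamma\log\frac1{|x|}$, with
$\gamma:=\frac12(2m-1)!\,\mathrm{vol}(S^{2m})$, satisfies $(-\D)^m\Gamma=\delta_0$ in
$\rn$.
\item[(F2)] If $U\subset\rn$ is open, $v\in L^1_\loc(U)$ and $\D^mv\in L^p_\loc(U)$ with
$1<p<\infty$, then $v\in W^{2m,p}_\loc(U)$. By the Sobolev embedding $v$ is continuous,
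and of class $C^{2m-1}$ if $p>2m$.
\item[(F3)] Solutions of $\D^m\vp=0$ are real analytic \cite[Section 4.4]{Hor}, and the
zero set of a non-trivial real analytic function on a domain has Lebesgue measure zero
\cite{Mit}.
\end{itemize}

\section{Proof of Theorem \ref{main}}

For $x\in\rn$ and measurable $K:\rn\to\R$ set
$$\rho(x):=e+|x|,\qquad \ell(x):=\log\rho(x)\ge1,\qquad
[K]:=\|\rho^mK\|_{L^{4/3}(\rn)}.$$
A function $K$ defined only on $\Omega$ is extended by zero. Since $4m-1>2m$, we have
$$\omega:=\ell^2\rho^{\frac14-m}\in L^4(\rn)\cap L^\infty(\rn).$$

\begin{lem}\label{small}
There is $\ve=\ve(m)>0$ such that, whenever $[K]\le\ve$, some $v\in C^0(\rn)$ satisfies
$$(-\D)^mv=Ke^{2mv}\quad\text{and}\quad|v|\le\frac{\ell}{8m}\qquad\text{in }\rn.$$
\end{lem}

\begin{proof}
From $|x-y|\le\rho(x)\rho(y)$ and $\ell\ge1$ we get
$$\big|\log|x-y|\big|\le\ell(x)+\ell(y)+\log^+\frac1{|x-y|}
\le\ell(x)\ell(y)\Big(2+\log^+\frac1{|x-y|}\Big).$$
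Hence, by H\"older's inequality,
\begin{equation}\label{key}
\begin{split}
\big(|\Gamma|*(\ell\rho^{1/4}|K|)\big)(x)
&\le\frac{\ell(x)}\gamma\int_{\rn}\Big(2+\log^+\frac1{|x-y|}\Big)
\omega(y)\,\rho(y)^m|K(y)|\,dy\\
&\le A\,[K]\,\ell(x),
\end{split}
\end{equation}
where
$A:=\gamma^{-1}\big(2\|\omega\|_{L^4}+\|\omega\|_{L^\infty}\|\log|\cdot|\|_{L^4(B_1)}\big)$.
We take $\ve:=1/(8mA)$.

Let $X$ be the Banach space of measurable functions on $\rn$ with finite norm
$\|v\|:=\|v/\ell\|_{L^\infty}$, and let $\mathcal B:=\{v\in X:\|v\|\le\frac1{8m}\}$. For
$v,w\in\mathcal B$ we have
$$e^{2mv}\le\rho^{1/4}\le\ell\rho^{1/4},\qquad
|e^{2mv}-e^{2mw}|\le2m\,\|v-w\|\,\ell\rho^{1/4},$$
the latter by the mean value theorem. By \eqref{key}, the map $Tv:=\Gamma*(Ke^{2mv})$ is
well defined on $\mathcal B$ and
$$\|Tv\|\le A\ve=\frac1{8m},\qquad\|Tv-Tw\|\le2mA\ve\,\|v-w\|=\frac14\|v-w\|.$$
So $T$ has a fixed point $v\in\mathcal B$. It solves the equation by (F1) and Fubini's
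theorem, which applies thanks to \eqref{key}. It is continuous by (F2), since
$Ke^{2mv}\in L^{4/3}(\rn)$.
\end{proof}

\subsection{The case $m\ge2$}\label{sec-main}

Let $h(x):=-|x|^2$. We shall only use that
\begin{equation}\label{h}
\begin{gathered}
h\in C^0(\Omega\cup S_\vp^*)\text{ is bounded from below on bounded sets},\\
\D^mh=0\text{ in }\Omega,\qquad\rho^me^{2mh}\in L^{4/3}(\Omega).
\end{gathered}
\end{equation}
By (F3) we have $\vp<0$ almost everywhere in $\Omega$. For fixed $k\ge1$, dominated
convergence then gives $\rho^me^{2m(h+k+c\vp)}\to0$ in $L^{4/3}(\Omega)$ as $c\to\infty$.
Choose $c_k\ge k^2$ so large that $h_k:=h+k+c_k\vp$ satisfies
\begin{equation}\label{ck}
\big(1+\|V_k\|_{L^\infty}\big)\,\|\rho^me^{2mh_k}\|_{L^{4/3}(\Omega)}\le\frac\ve k.
\end{equation}
Let $v_k$ be given by Lemma~\ref{small} with $K=V_ke^{2mh_k}$, and set
$$u_k:=h_k+v_k\in C^0(\Omega\cup S_\vp^*).$$
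As $\D^mh_k=0$ in $\Omega$, the function $u_k$ solves \eqref{eq}. The right-hand side of
\eqref{eq} is locally bounded, so $u_k\in C^{2m-1}(\Omega)$ by (F2).

Since $e^{2mv_k}\le\rho^{1/4}\le\omega\rho^m$, H\"older's inequality and \eqref{ck} yield
$$\int_\Omega e^{2mu_k}\,dx\le\int_\Omega\omega\,\rho^me^{2mh_k}\,dx
\le\frac\ve k\,\|\omega\|_{L^4},$$
which proves (i). Finally, (ii) and (iii) follow from
$$\Big|\frac{u_k}{c_k}-\vp\Big|\le\frac{k+|h|+\ell}{k^2}\quad\text{in }\Omega,\qquad
u_k\ge k+h-\ell\quad\text{on }S_\vp^*.$$
This proves Theorem~\ref{main} for $m\ge2$. \hfill$\square$

\subsection{The case $m=1$}

The function $-|x|^2$ is not harmonic, but Section~\ref{sec-main} applies unchanged once
we find another $h$ satisfying \eqref{h}. Put $U:=\Omega\cup S_\vp^*$.

If there are two distinct points $a,b\notin U$, for instance if $\Omega$ is not dense,
take
$$h(x):=-\tfrac23\log\big(|x-a|\,|x-b|\big).$$
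Then $(\rho e^{2h})^{4/3}$ has singularities of order $\frac{16}9<2$ at $a$ and $b$, and
decays with order $\frac{20}9>2$ at infinity. Thus \eqref{h} holds.

Otherwise $U$ is the plane or a punctured plane. Here we must avoid poles, in order to
keep $u_k$ finite on $S_\vp^*$, and we use the localization device familiar from
Vitushkin's work on approximation \cite{Vit}. Since $\Omega$ omits two points, $U$
contains a point outside $\Omega$, and there $\vp$ attains its maximum $0$. By the strong
maximum principle the continuous function $\vp\not\equiv0$ is not harmonic in $U$. By
Weyl's lemma there is $\chi\in C_c^\infty(U)$ with $\int_U\vp\,\D\chi\,dx\ne0$, and we
normalize this integral to be $4\pi$. Define
$$h:=\Gamma*(\vp\,\D\chi)-2\sum_{j=1}^2\partial_j\Gamma*(\vp\,\partial_j\chi)-\chi\vp.$$
Each convolution pairs a locally integrable kernel with a compactly supported continuous
function, so $h\in C^0(\R^2)$. In $\Omega$ we have
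$$-\D h=\vp\,\D\chi-2\operatorname{div}(\vp\nabla\chi)+\D(\chi\vp)=\chi\,\D\vp=0.$$
Since $\gamma=2\pi$, we have $h(x)=-2\log|x|+O(1)$ at infinity. Hence
$(\rho e^{2h})^{4/3}=O(|x|^{-4})$, and \eqref{h} holds again. \hfill$\square$

\section{Proof of Proposition \ref{false}}

After a translation, a solution $u$ is harmonic in $\R^2\setminus\{0\}$. Its mean
$\bar u(r)$ over the circle $|x|=r$ satisfies $(r\bar u')'=0$, so
$\bar u(r)=\alpha\log r+\beta$ for some $\alpha,\beta\in\R$. By Jensen's inequality,
$$\int_\Omega e^{2u}\,dx\ge2\pi\int_0^\infty e^{2\bar u(r)}\,r\,dr
=2\pi e^{2\beta}\int_0^\infty r^{2\alpha+1}\,dr=\infty,$$
whatever the value of $\alpha$. \hfill$\square$

\end{document}
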